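\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}

\newtheorem*{MAIN}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\br}{\blacktriangleright}
\newcommand{\s}{\subseteq}
\newcommand{\res}{\mathbin\upharpoonright}
\newcommand{\z}[1]{\mathring{#1}}
\newcommand{\lift}[1]{\lceil #1\rceil}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bA}{\mathbb A}
\newcommand{\bR}{\mathbb R}
\newcommand{\pI}{\textbf{I}}
\newcommand{\pII}{\textbf{II}}
\newcommand{\blk}[1]{\medskip\noindent\textbf{Building Block~#1.}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\mtp}{mtp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}

\title[Iterating Sigma-Prikry forcings]{Sigma-Prikry forcing:\\A short proof of the iteration theorem}
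\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Poveda, Rinot and Sinapova proved that $\Sigma$-Prikry forcings can be iterated for $\kappa^{++}$ steps with supports of size $\kappa$, provided that a canonical set of conditions is dense at limit stages. We give a short, self-contained proof of their theorem. The chain condition, the closure and the diagonalization property of the iteration all come from one recursion on coordinates, which handles successor and limit stages together. Several of the original hypotheses turn out to be unnecessary.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Many problems about a singular cardinal $\kappa$ call for an iteration of length $\kappa^{++}$ that starts with a Prikry-type forcing and then disposes of potential counterexamples one by one. The iterations of Magidor and of Gitik (see \cite[\S6]{Git}) serve a different purpose, since their iterands work at different cardinals. A scheme whose iterands all work at the same $\kappa$ was devised by Poveda, Rinot and Sinapova. They introduced the $\Sigma$-Prikry forcings in \cite{I}, proved the iteration theorem in \cite{II}, and adapted it to interleaved collapses in \cite{III}. Its first use was to complete Sharon's construction \cite{Sha} of a model in which the singular cardinal hypothesis fails at $\kappa$ while stationary subsets of $\kappa^+$ reflect. Ben-Neria, Hayut and Unger \cite{BHU} obtained such a model independently, by a different method.

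Two features have to survive the limit stages of the scheme. One is a strong chain condition: there is a coloring with $\kappa^+$ colors under which conditions of the same color have a common direct extension. The other is \emph{property $\mathcal D$}, which says that a player can steer a long list of extensions of a condition so that a single direct extension captures them all. It is the source of the Prikry property. Consecutive stages are linked by \emph{forking projections}, and the \emph{weak mixing property} lifts the capturing condition along one such projection. All of these terms are defined in Section~\ref{sec2}.

We give a new proof of the following theorem of \cite{II}.

\begin{MAIN}
Let $\Sigma$ be a strictly increasing $\omega$-sequence of regular uncountable cardinals with supremum $\kappa$. Call a $\Sigma$-Prikry forcing \emph{nice} iff it is contained in $H_{\kappa^{++}}$, preserves $\kappa^+$, and has property $\mathcal D$. Assume that:
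\begin{itemize}
\item $2^{2^\kappa}=\kappa^{++}$, and $\langle z_\alpha\mid\alpha<\kappa^{++}\rangle$ is a list of elements of $H_{\kappa^{++}}$;
\item $\bQ$ is nice;
\item each nice $\bP$ and each $z\in H_{\kappa^{++}}$ are assigned a nice $\bA(\bP,z)$, together with a color-respecting forking projection from it to $\bP$ that has the weak mixing property and closed fibers.
\end{itemize}
Then there is an iteration $\langle\bP_\alpha\mid1\le\alpha\le\kappa^{++}\rangle$ in which $\bP_1\cong\bQ$, $\bP_{\alpha+1}\cong\bA(\bP_\alpha,z_\alpha)$ whenever the latter is defined, and each stage projects onto all earlier ones. If, at each limit $\alpha$, every condition has a direct extension in the canonical subset $\z\bP_\alpha$, then all stages are nice.
\end{MAIN}

The assumption of closed fibers is Clause~(b) of Building Block~II in \cite[\S3]{II}. It is left out of the informal statement in the introduction of \cite{II}, but it is a hypothesis of the theorem proved there, and Section~\ref{sec4} shows that it is needed. We prove the general form of the result, in which $\kappa$ may be regular in the ground model, as Theorem~\ref{main}.

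The proofs known to us are the original one and its adaptation in \cite[\S7]{III}. Three observations remove most of the work from them.

\smallskip
$\br$ \emph{Legality of a move is decided at the first coordinate.} The strategy of \cite[Lemma~3.11]{II} accompanies each move by a second transfinite construction, which witnesses that the move is legal. By Lemma~\ref{basic}(4) below, no such witness is required.

$\br$ \emph{Diagonalization can be expressed through the order alone.} In the form given in Definition~\ref{game}, it visibly passes to limits. So we need neither a mixing property for limit stages \cite[Lemma~3.10]{II}, nor the transfer result \cite[Proposition~2.22]{II}, nor a separate argument for successor stages \cite[Lemma~2.27]{II}.

$\br$ \emph{Two conditions are compatible once their colors agree on the intersection of their supports.} This replaces the normal form of \cite[Lemma~2.18]{II} and the analysis of interlacing supports in \cite[Claim~3.14.1]{II}.

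\smallskip
What remains is four applications of one elementary recursion, Lemma~\ref{thread}. The argument does not assume that $\bA(\bP,z)$ is $\Sigma$-Prikry or that it preserves $\kappa^+$, and it does not use the axiom that stretching is monotone.

The definitions, the shape of the iteration, and the idea of stretching each move past the earlier ones are due to Poveda, Rinot and Sinapova. So are the arguments for Lemmas \ref{preserve}, \ref{cpp} and \ref{closure}. Our coloring of the last stage is the usual proof of the Engelking--Kar\l owicz theorem \cite{EK}. That theorem is also used in \cite{II}, and it is a familiar tool for iterations of centered posets (cf.~\cite[\S2.3]{BGS}). No result of these papers is assumed below.

\subsection{Organization of this paper}
Section~\ref{sec2} contains the definitions and four basic lemmas. In Section~\ref{sec3} we define the iteration and prove the Main Theorem. Section~\ref{sec4}, which is not part of the proof, gives an example. We do not revisit the application to stationary reflection.

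\subsection{Notation and conventions}
A forcing is a partial order with a greatest element $\mathbf 1$, and $q\le p$ means that $q$ is stronger than $p$. Directed sets are nonempty. Throughout, $\Sigma=\langle\kappa_n\mid n<\omega\rangle$ is a non-decreasing sequence of regular uncountable cardinals with supremum $\kappa$, and $\mu>\kappa$ is a cardinal with $\mu^{<\mu}=\mu$. Thus $\mu$ is regular and $|H_\mu|=\mu$. A \emph{coloring} is a map into $H_\mu$. The symbols $\le$, $\ell$ and $c$ are shared by all posets.

\section{$\Sigma$-Prikry forcings and forking projections}\label{sec2}

The notions of this section are those of \cite[\S2]{II}, in lighter notation.

\subsection{The class and the game}
Suppose that each condition $p$ of a forcing $\bP$ has a \emph{length} $\ell(p)<\omega$. We write $q\le^np$, and call $q$ an \emph{$n$-step extension} of $p$, iff $q\le p$ and $\ell(q)=\ell(p)+n$. The $0$-step extensions are also called \emph{direct}. A set $X\s\bP$ is:
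\begin{itemize}
\item \emph{$0$-open} iff it is closed under direct extensions;
\item \emph{$0$-dense} iff every condition has a direct extension in $X$;
\item \emph{$\Sigma$-closed} iff, for all $n$, any directed set of fewer than $\kappa_n$ members of $X$ of length $n$ has a lower bound in $X$ of length $n$.
\end{itemize}

\begin{definition}
A forcing $\bP$, equipped with a length function $\ell$, a coloring $c$ and a subset $\z\bP$, is \emph{$\Sigma$-Prikry} iff:
\begin{enumerate}[label=(P\arabic*)]
\item $\ell(\mathbf 1)=0$, $q\le p$ implies $\ell(q)\ge\ell(p)$, and every condition has a $1$-step extension;
\item $\z\bP$ is $0$-dense and $\Sigma$-closed;
\item any two conditions of the same color have a common direct extension;
\item if $q\le p$ and $\ell(q)\ge\ell(p)+n$, then among the $n$-step extensions of $p$ that lie above $q$ there is a greatest one, $w_n(p,q)$;
\item $W(p):=\bigcup_{n<\omega}W_n(p)$ has size $<\mu$, where $W_n(p):=\{w_n(p,q)\mid q\le^np\}$;
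\item for $p'\le p$, the map $q\mapsto w(p,q):=w_{\ell(q)-\ell(p)}(p,q)$ from $W(p')$ to $W(p)$ preserves the order;
\item for every $0$-open $U$, every $p$ and every $n$, there is $q\le^0p$ whose $n$-step extensions are either all in $U$ or all outside $U$;
\item $\bP$ forces that $\mu=\kappa^+$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{tree}
Assume \textup{(P1)} and \textup{(P4)}. If $q\le p$ and $\ell(q)\ge\ell(p)+n$, then $w_n(p,q)$ is the unique member of $W_n(p)$ above $q$. Consequently, $W_n(p)$ is a maximal antichain below $p$, and \textup{(P6)} holds.
\end{lemma}
\begin{proof}
Let $u:=w_n(p,q)$. By maximality, $u=w_n(p,u)\in W_n(p)$. Suppose that $r=w_n(p,t)\in W_n(p)$ is also above $q$. Then $r\le u$, so $u$ is above $t$, and hence $u\le r$.

For (P6), let $q'\le q\le p$ and $n:=\ell(q)-\ell(p)$. Both $w(p,q)$ and $w_n(p,w(p,q'))$ are members of $W_n(p)$ above $q'$. So they are equal, and $w(p,q')\le w(p,q)$.
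\end{proof}

\begin{lemma}\label{preserve}
Assume \textup{(P1)}, \textup{(P2)}, \textup{(P4)}, \textup{(P5)} and \textup{(P7)}. Then $\bP$ adds no bounded subsets of $\kappa$, and it forces that $\cf(\mu)\ge\kappa$.
\end{lemma}
\begin{proof}
Let $\theta<\kappa$, and let $p$ force that $\dot f:\theta\to\mu$. By extending $p$, we may assume that $\theta<\kappa_{\ell(p)}$. For each $i<\theta$, consider the set of conditions that decide $\dot f(i)$ and the set of conditions that force $\dot f(i)=0$. Apply (P7) successively to each of these sets and each $n$, moving into $\z\bP$ after each application and taking lower bounds by (P2). This gives $q\le^0p$ such that, for each of these sets $U$, if $q$ has an extension in $U$, then $W_n(q)\s U$ for some $n$.

Each $W_n(q)$ is a maximal antichain below $q$. So $q$ decides ``$\dot f(i)=0$'' for all $i<\theta$, which yields the first assertion. Also, $q$ forces the range of $\dot f$ into a ground-model set of size at most $|\theta|\cdot|W(q)|<\mu$, which yields the second.
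\end{proof}

A \emph{good enumeration} is an injective enumeration indexed by a cardinal.

\begin{definition}\label{game}
Assume (P1) and (P4), and let $\langle r_\xi\mid\xi<\chi\rangle$ be a good enumeration of $W_n(p)$. Given conditions $q_\xi\le^0r_\xi$, we say that $p'$ \emph{diagonalizes} $\langle q_\xi\mid\xi<\chi\rangle$ below $p$ iff
\[p'\le^0p\text{, and every $n$-step extension of $p'$ extends some $q_\xi$.}\]
The associated game has $\chi$ rounds. In round $\xi$, player $\pI$ picks $p_\xi\le^0p$ compatible with $r_\xi$, and player $\pII$ answers with $q_\xi\le p_\xi$ such that $q_\xi\le^0r_\xi$. Player $\pI$ wins iff some condition diagonalizes $\langle q_\xi\mid\xi<\chi\rangle$ below $p$. The forcing has \emph{property $\mathcal D$} iff $\pI$ has a winning strategy in all such games.
\end{definition}

In \cite[Definition~2.9]{II} it is required instead that each $q'\in W_n(p')$ extend $q_\xi$, for the $\xi$ with $r_\xi=w(p,q')$. This is equivalent. Indeed, every $n$-step extension of $p'$ lies below a member of $W_n(p')$, and by Lemma~\ref{tree} no other index $\xi$ is possible for $q'$.

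Note that $\pII$ always has a legal answer: if $t\le p_\xi,r_\xi$, then $w_n(p_\xi,t)\le w_n(p,t)=r_\xi$.

\subsection{Forking projections}
In this subsection, $\bP$ satisfies (P1) and (P4).

\begin{definition}
A \emph{forking projection} from a forcing $\bA$ to $\bP$ consists of a map $\pi:\bA\to\bP$ and an operation $a+q\in\bA$, defined for $a\in\bA$ and $q\le\pi(a)$,\footnote{This is ${\pitchfork}(a)(q)$ in \cite{II}. The additive notation is borrowed from \cite[\S2]{III}.} such that:
\begin{enumerate}[label=(F\arabic*)]
\item $\pi$ is an order-preserving surjection, and $\ell(a)=\ell(\pi(a))$;
\item $a+q'\le a+q\le a$ whenever $q'\le q\le\pi(a)$;
\item each fiber $\pi^{-1}\{p\}$ has a greatest element $\lift p$, called a \emph{lift};
\item if $b\le a$ and $\ell(b)\ge\ell(a)+n$, then $w_n(a,b)$ exists and is equal to $a+w_n(\pi(a),\pi(b))$;
\item $\pi(a+q)=q$;
\item $a+q$ is a lift iff $a$ is a lift;
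\item if $a'\le^0a$ and $r\le^0\pi(a')$, then $a'+r\le a+r$.
\end{enumerate}
If both posets are colored, it \emph{respects colors} iff in addition:
\begin{enumerate}[label=(F\arabic*),start=8]
\item if $c(a)=c(a')$, then $c(\pi(a))=c(\pi(a'))$, and $a+r=a'+r$ for every common direct extension $r$ of $\pi(a)$ and $\pi(a')$.
\end{enumerate}
\end{definition}

By (F1), (F2) and (F5), $\pi$ is a projection in the usual sense and $\bA$ satisfies (P1). By (F4), $\bA$ satisfies (P4).

\begin{lemma}\label{basic}
Given a forking projection, let $a\in\bA$, $b\le a$ and $s\in W_n(a)$.
\begin{enumerate}
\item For $p\in\bP$, we have $a\le\lift p$ iff $\pi(a)\le p$.
\item $\pi$ maps $W_n(a)$ bijectively onto $W_n(\pi(a))$, with inverse $r\mapsto a+r$.
\item If $\pi(b)\le\pi(s)$, then $b\le s$.
\item If $\pi(b)$ is compatible with $\pi(s)$, then $b$ is compatible with $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
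(1) If $\pi(a)\le p$, then $a\le\lift{\pi(a)}=\lift p+\pi(a)\le\lift p$. The converse holds by (F1).

(2) By (F4), every member of $W_n(a)$ is $a+r$ for some $r\in W_n(\pi(a))$. Conversely, for any such $r$ we have $w_n(a,a+r)=a+w_n(\pi(a),r)=a+r$. Now use (F5).

(3) By (2) and Lemma~\ref{tree}, $w_n(\pi(a),\pi(b))=\pi(s)$. So $b\le w_n(a,b)=a+\pi(s)=s$.

(4) If $t\le\pi(b),\pi(s)$, then $b+t$ extends $b$, and by (3) it extends $s$.
\end{proof}

\begin{lemma}\label{cpp}
Suppose that there is a forking projection from $\bA$ to $\bP$, that $\bP$ satisfies \textup{(P7)}, and that $\bA$ has property $\mathcal D$. Then $\bA$ satisfies \textup{(P7)}.
\end{lemma}
\begin{proof}
Fix a $0$-open $U\s\bA$, $a\in\bA$ and $n<\omega$. In a game for $W_n(a)$, let $\pI$ follow a winning strategy, and let $\pII$ answer inside $U$ whenever this is legally possible. Let $a'$ diagonalize the answers $\langle b_\xi\mid\xi<\chi\rangle$ below $a$. The set
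\[\bar U:=\{q\in\bP\mid q\le^0\pi(b_\xi)\text{ for some $\xi$ with }b_\xi\in U\}\]
is $0$-open. Pick $p\le^0\pi(a')$ whose $n$-step extensions are all in $\bar U$ or all outside it.

Let $t\le^na'+p$, and find $\xi$ with $t\le^0b_\xi$. As $t$ was a legal answer in round $\xi$ and $U$ is $0$-open, $t\in U$ iff $b_\xi\in U$. The conditions $\pi(b_\eta)$ are pairwise incompatible by Lemma~\ref{basic}(2), so $b_\xi\in U$ iff $\pi(t)\in\bar U$. Since $\pi(t)\le^np$, this does not depend on $t$. Thus $a'+p$ is as required.
\end{proof}

\subsection{Types and weak mixing}
Fix a forking projection from $\bA$ to a $\Sigma$-Prikry forcing $\bP$.

\begin{definition}
A \emph{type} assigns to each $a\in\bA$ a sequence $\tp(a)$ of natural numbers whose domain $d(a)<\mu$ is zero or a successor ordinal. We write $\mtp(a)$ for its last entry, or for $0$ if it is empty. The requirements are:
\begin{enumerate}[label=(T\arabic*)]
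\item if $b\le a$, then $d(b)\ge d(a)$, and $\tp(b)(i)\le\tp(a)(i)$ for all $i<d(a)$;
\item $d(a+q)=d(a)$;
\item $d(a)=0$ iff $a$ is a lift;
\item if $d(a)\le\alpha<\mu$, then there is $b\le a$, called a \emph{stretch of $a$ to $\alpha$}, with $\pi(b)=\pi(a)$, $d(b)=\alpha+1$, and $\tp(b)(i)\le\mtp(a)$ whenever $d(a)\le i\le\alpha$;
\item $\z\bA:=\{a\in\bA\mid\pi(a)\in\z\bP\text{ and }\mtp(a)=0\}$ is $0$-dense.\footnote{Definition~2.23 of \cite{II} also demands that stretching be monotone. We omit this.}
\end{enumerate}
The projection has \emph{closed fibers} (for this type) iff, for all $p\in\z\bP$, any directed subset of $\z\bA\cap\pi^{-1}\{p\}$ of size $<\kappa_{\ell(p)}$ has a lower bound in $\z\bA\cap\pi^{-1}\{p\}$.
\end{definition}

By (T1) and (T2), we always have $\mtp(a+q)\le\mtp(a)$.

\begin{definition}\label{mixing}
The projection has the \emph{weak mixing property} iff it has a type for which the following holds. Let $a\in\bA$, let $\langle r_\xi\mid\xi<\chi\rangle$ be a good enumeration of $W_n(\pi(a))$, let $b_\xi\le a$ satisfy $\pi(b_\xi)\le^0r_\xi$, and let $p'$ diagonalize $\langle\pi(b_\xi)\mid\xi<\chi\rangle$ below $\pi(a)$. Put $d_\xi:=\sup_{\eta<\xi}d(b_\eta)$, and suppose that:
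\begin{enumerate}[label=(M\arabic*)]
\item for every $\xi<\chi$ with $d_\xi>0$, we have $d(b_\xi)>d_\xi+1$, and $\tp(b_\xi)(i)\le\mtp(a)$ whenever $d(a)\le i\le d_\xi$;\footnote{In \cite[Definition~2.25]{II}, ``$d_\xi>0$'' appears as ``$\xi>\iota$'', where $\iota$ is the first index with $d(b_\iota)>0$, if there is one.}
\item $\sup_{\xi<\chi}\mtp(b_\xi)<\omega$.
\end{enumerate}
Then there is $b\le^0a$ with $\pi(b)=p'$ such that $b+q'\le^0b_\xi$ whenever $q'\in W_n(p')$ and $r_\xi=w(\pi(a),q')$.
\end{definition}

By Lemma~\ref{basic}(2), the conditions $b+q'$ make up $W_n(b)$. Hence $b$ diagonalizes $\langle b_\xi\mid\xi<\chi\rangle$ below $a$, and this is the form of the conclusion that we use.

\section{The iteration scheme}\label{sec3}

From now on, \emph{nice} means: $\Sigma$-Prikry, contained in $H_{\mu^+}$, having property $\mathcal D$, and forcing that $\kappa$ is singular. The input is as follows.

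\blk{I} A nice forcing $\bQ$.

\blk{II} For each nice $\bP$ and each $z\in H_{\mu^+}$, a colored forcing $\bA(\bP,z)\s H_{\mu^+}$ and a color-respecting forking projection from it to $\bP$, with a type that witnesses both the weak mixing property and closed fibers.

\blk{III} A sequence $\langle z_\delta\mid\delta<\mu^+\rangle$ of elements of $H_{\mu^+}$.

\medskip
Any decoding of $z$ into a condition and a name, as in \cite[\S3.1]{II}, may be built into the assignment $\bA(\cdot,\cdot)$.

\begin{theorem}\label{main}
The forcings $\bP_\delta\s H_{\mu^+}$, for $1\le\delta\le\mu^+$, that are defined below have the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\bP_1\cong\bQ$, and $\bP_{\delta+1}\cong\bA(\bP_\delta,z_\delta)$ whenever $\delta<\mu^+$ and $\bP_\delta$ is nice.
\item For $1\le\gamma\le\delta$, restriction to $\gamma$ is part of a forking projection from $\bP_\delta$ to $\bP_\gamma$, which respects colors if $\delta<\mu^+$.
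\item $\bP_\delta$ satisfies \textup{(P1)} and \textup{(P3)--(P6)}, and $\z\bP_\delta$ is $\Sigma$-closed.
\item If $\z\bP_\delta$ is $0$-dense for all limit $\delta\le\mu^+$, then every $\bP_\delta$ is nice.\footnote{Lemma~3.14 of \cite{II} lists (P8) among the unconditional conclusions. Its proof there uses (P2) and (P7), so it too depends on the density hypothesis.}
\end{enumerate}
\end{theorem}

The Main Theorem is the case $\mu=\kappa^+$. Indeed, $2^{2^\kappa}=\kappa^{++}$ implies $2^\kappa=\kappa^+$, so that $\mu^{<\mu}=\mu$. Moreover, $\kappa$ is then singular in the ground model, so the two meanings of ``nice'' agree by Lemma~\ref{preserve}.

\subsection{Defining the iteration}\label{define}
A condition in $\bP_\delta$ will be a function $p$ with $0\in\dom(p)\s\delta$ and $|\dom(p)|<\mu$. Its length is that of $p(0)\in\bQ$. We define $\bP_\delta$ by recursion, together with the set $\z\bP_\delta$ and the coloring $c_\delta$ described afterwards.

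\smallskip
$\br$ $\bP_1$ consists of the functions $\{(0,q)\}$ for $q\in\bQ$, ordered as in $\bQ$.

$\br$ If $\bP_\beta$ is nice, let $\bP_{\beta+1}$ be the copy of $\bA(\bP_\beta,z_\beta)$ in which a lift $a$ is renamed $\pi(a)$, and any other condition $a$ is renamed $\pi(a)\cup\{(\beta,a)\}$. We carry over the operation $+$ and the type. Thus $\pi$ becomes restriction to $\beta$, and the lifts are exactly the members of $\bP_\beta$.

If $\bP_\beta$ is not nice, let $\bP_{\beta+1}:=\bP_\beta$, with $a+q:=q$ and $\tp(a):=\emptyset$. Such a $\beta$ is in the domain of no condition. We shall invoke (F8), stretches, mixing and closed fibers only at coordinates that are in the domain of some condition.

$\br$ For limit $\delta$, let $\bP_\delta$ consist of all functions $p$ with $\dom(p)\in[\delta]^{<\mu}$ such that $p\res\beta\in\bP_\beta$ for all nonzero $\beta<\delta$. Let $p\le q$ iff $p\res\beta\le q\res\beta$ for all such $\beta$.

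\smallskip
Clearly $\bP_\delta\s H_{\mu^+}$. By induction on $\delta$, using Lemma~\ref{basic}(1) at successors, we see the following for $1\le\gamma\le\delta$. Restriction to $\gamma$ is an order-preserving map from $\bP_\delta$ to $\bP_\gamma$, we have $\bP_\gamma\s\bP_\delta$, and
\begin{equation}\label{dagger}\tag{$\dagger$}
p\le r\text{ in }\bP_\delta\iff p\res\gamma\le r\text{ in }\bP_\gamma\qquad(p\in\bP_\delta,\ r\in\bP_\gamma).
\end{equation}
In particular, the orders agree, and $\{(0,\mathbf 1)\}$ is the greatest element at every stage.

For $p\in\bP_\delta$ and nonzero $\beta<\delta$, let $\tp_\beta(p)$, $d_\beta(p)$ and $\mtp_\beta(p)$ be the values of $\tp$, $d$ and $\mtp$ at $p\res(\beta+1)\in\bP_{\beta+1}$. By (T3), $\beta\in\dom(p)$ iff $d_\beta(p)>0$. So by (T1), $q\le p$ implies $\dom(q)\supseteq\dom(p)$. The \emph{canonical subset}, as in \cite[Definition~3.8]{II}, is
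\[\z\bP_\delta:=\{p\in\bP_\delta\mid p(0)\in\z\bQ\text{ and }\mtp_\beta(p)=0\text{ for all nonzero }\beta<\delta\}.\]
If $\bP_\beta$ is nice, then $\z\bP_{\beta+1}$ is the copy of the set $\z\bA$ from (T5).

Finally, define $e_p:\dom(p)\to H_\mu$ by $e_p(\beta):=c(p(\beta))$. Here the color is computed in $\bQ$ if $\beta=0$, and in $\bA(\bP_\beta,z_\beta)$ otherwise.

\smallskip
$\br$ If $\delta<\mu^+$, there are at most $\mu^{<\mu}=\mu$ functions $e_p$ with $p\in\bP_\delta$. Choose a coloring $c_\delta$ such that $c_\delta(p)=c_\delta(q)$ iff $e_p=e_q$.

$\br$ If $\delta=\mu^+$, fix distinct subsets $Y_\beta$ of $\mu$, for $\beta<\mu^+$. Given $p$, let $\alpha<\mu$ be least such that $\beta\mapsto Y_\beta\cap\alpha$ is injective on $\dom(p)$, and put
\[c_\delta(p):=\bigl(\alpha,\{(Y_\beta\cap\alpha,e_p(\beta))\mid\beta\in\dom(p)\}\bigr)\in H_\mu.\]

In both cases,
\begin{equation}\label{ddagger}\tag{$\ddagger$}
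c_\delta(p)=c_\delta(q)\implies e_p\text{ and }e_q\text{ agree on }\dom(p)\cap\dom(q).
\end{equation}

\subsection{Verification}
Clause~(i) of Theorem~\ref{main} holds by construction. For the rest of this section, fix a nonzero $\delta\le\mu^+$.

\begin{lemma}\label{fork}
Clause~\textup{(ii)} holds, and $\bP_\delta$ satisfies \textup{(P1)} and \textup{(P4)--(P6)}.
\end{lemma}
\begin{proof}
Let $1\le\gamma\le\delta$, $p\in\bP_\delta$, and $r\le p\res\gamma$ in $\bP_\gamma$. Define $u=p+r$ by the recursion
\[u\res\gamma:=r,\qquad u\res(\beta+1):=\bigl(p\res(\beta+1)\bigr)+(u\res\beta)\quad(\gamma\le\beta<\delta),\]
taking unions at limits. By induction, using (F2), (F5) and (F6) at each step, $u\res\beta$ is a condition extending $p\res\beta$, with domain $\dom(r)\cup\dom(p\res\beta)$. Together with \eqref{dagger}, this gives (F1), (F3), (F5), (F6) and the inequality $p+r\le p$.

Monotonicity in $r$, Clause~(F7), and the equation in (F8) each compare two conditions $u,u'$ built by this recursion. We check the comparison for $u\res\beta$ and $u'\res\beta$ by induction on $\beta\ge\gamma$. The initial and limit steps are immediate, and the successor steps are as follows.

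$\br$ Monotonicity passes from $\beta$ to $\beta+1$ by (F2).

$\br$ For (F7), let $p'\le^0p$, $r\le^0p'\res\gamma$ and $u':=p'+r$. By (F7) and (F2),
\[\bigl(p'\res(\beta+1)\bigr)+(u'\res\beta)\le\bigl(p\res(\beta+1)\bigr)+(u'\res\beta)\le\bigl(p\res(\beta+1)\bigr)+(u\res\beta).\]

$\br$ For (F8), let $\delta<\mu^+$ and $e_p=e_{p'}$. Then $e_{p\res\gamma}=e_{p'\res\gamma}$, so the restrictions have the same color. Let $r$ be a common direct extension of them, and let $u':=p'+r$. The equality $u\res\beta=u'\res\beta$ passes to $\beta+1$ by (F8) if $\beta\in\dom(p)$, and by (F6) otherwise.

For (F4), let $q\le p$ with $\ell(q)\ge\ell(p)+n$, and put $u:=p+w_n(p\res1,q\res1)$. We claim that $u\res\beta=w_n(p\res\beta,q\res\beta)$ for all nonzero $\beta\le\delta$. The successor step is (F4). At a limit $\beta$, the induction hypothesis gives $q\res\beta\le u\res\beta\le^np\res\beta$. It also shows that any $v$ with $q\res\beta\le v\le^np\res\beta$ satisfies $v\res\nu\le u\res\nu$ for all nonzero $\nu<\beta$, so that $v\le u\res\beta$. This proves the claim. Since $u=p+(u\res\gamma)$, Clause~(F4) follows.

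Taking $\gamma=1$, we see that every stage satisfies (P1) and (P4). It satisfies (P5) by Lemma~\ref{basic}(2), and (P6) by Lemma~\ref{tree}.
\end{proof}

All remaining constructions are instances of the next lemma. Call a sequence $\langle X_\beta\mid1\le\beta\le\delta\rangle$ with $X_\beta\s\bP_\beta$ \emph{continuous} iff, for each limit $\lambda\le\delta$, the set $X_\lambda$ contains every $x\in\bP_\lambda$ such that $x\res\beta\in X_\beta$ for all nonzero $\beta<\lambda$.

\begin{lemma}[Threading]\label{thread}
Let $\langle X_\beta\mid1\le\beta\le\delta\rangle$ be continuous, and let $S\in[\delta]^{<\mu}$. Suppose that for all nonzero $\beta<\delta$ and all $x\in X_\beta$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item if $\beta\in S$, then $x=y\res\beta$ for some $y\in X_{\beta+1}$;
\item if $\beta\notin S$, then $x\in X_{\beta+1}$.
\end{enumerate}
Then every member of $X_1$ is the restriction of a member of $X_\delta$.
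\end{lemma}
\begin{proof}
Starting from a member of $X_1$, apply (a) or (b) at successor steps and take unions at limits. Each union has its domain inside $S\cup\{0\}$. So it is a condition, and continuity applies.
\end{proof}

In the first three applications, continuity and (b) are immediate from the definitions, so we only check (a).

\begin{lemma}\label{linked}
$\bP_\delta$ satisfies \textup{(P3)}.
\end{lemma}
\begin{proof}
Suppose that $c_\delta(p)=c_\delta(q)$. Let $X_\beta$ be the set of common direct extensions of $p\res\beta$ and $q\res\beta$ in $\bP_\beta$, and let $S:=\dom(p)\cup\dom(q)$. By \eqref{ddagger} and (P3) for $\bQ$, the set $X_1$ is nonempty.

Let $x\in X_\beta$ with, say, $\beta\in\dom(p)$, and put $y:=(p\res(\beta+1))+x$. If $\beta\in\dom(q)$, then $y=(q\res(\beta+1))+x$ by \eqref{ddagger} and (F8). If not, then $y\le q\res\beta=q\res(\beta+1)$ by \eqref{dagger}. Either way $y\in X_{\beta+1}$. By Lemma~\ref{thread}, $X_\delta$ is nonempty.
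\end{proof}

\begin{lemma}\label{closure}
$\z\bP_\delta$ is $\Sigma$-closed.
\end{lemma}
\begin{proof}
Let $D\s\z\bP_\delta$ be a directed set of fewer than $\kappa_n$ conditions of length $n$. Put
\[X_\beta:=\{x\in\z\bP_\beta\mid x\le^0p\res\beta\text{ for all }p\in D\},\qquad S:=\bigcup_{p\in D}\dom(p).\]
By (P2) for $\bQ$, the set $X_1$ is nonempty.

Let $x\in X_\beta$ with $\beta\in S$. The set $\{(p\res(\beta+1))+x\mid p\in D\}$ lies in the fiber over $x$, and it is directed by (F7). It is contained in $\z\bP_{\beta+1}$, since $\mtp(a+x)\le\mtp(a)$. As the fibers are closed, it has a lower bound $y\in\z\bP_{\beta+1}$ with $y\res\beta=x$. Then $y\in X_{\beta+1}$, and Lemma~\ref{thread} applies.
\end{proof}

This establishes Clause~(iii). We come to the main step.

\begin{lemma}\label{D}
If $\z\bP_\delta$ is $0$-dense, then $\bP_\delta$ has property $\mathcal D$.
\end{lemma}
\begin{proof}
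Let $a\in\bP_\delta$, and let $\langle s_\xi\mid\xi<\chi\rangle$ be a good enumeration of $W_n(a)$. Note that $0<\chi<\mu$. By Lemmas \ref{fork} and \ref{basic}(2), $\langle s_\xi\res\beta\mid\xi<\chi\rangle$ is a good enumeration of $W_n(a\res\beta)$ for every nonzero $\beta\le\delta$. Fix a winning strategy $\sigma$ for $\pI$ in the game on $\bP_1$ associated with $\langle s_\xi\res1\mid\xi<\chi\rangle$.

We describe a strategy for $\pI$ on $\bP_\delta$, making all choices by a fixed well-ordering. After round $\eta$, player $\pI$ privately picks a direct extension $b_\eta\in\z\bP_\delta$ of the answer of $\pII$. The conditions $b_\eta\res1$ will be the answers in a play on $\bP_1$ that follows $\sigma$.

In round $\xi$, let $x_\xi\le^0a\res1$ be the move given by $\sigma$. For nonzero $\beta<\delta$, put $d_{\xi,\beta}:=\sup_{\eta<\xi}d_\beta(b_\eta)$, which is less than $\mu$. The set
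\[S_\xi:=\{\beta\mid d_{\xi,\beta}>0\}=\bigcup_{\eta<\xi}\dom(b_\eta)\setminus\{0\}\]
has size $<\mu$. Consider the following demand on a condition $y$:
\begin{equation}\tag{$*_{\xi,\beta}$}
d_\beta(y)>d_{\xi,\beta}+1,\text{ and }\tp_\beta(y)(i)\le\mtp_\beta(a)\text{ for }d_\beta(a)\le i\le d_{\xi,\beta}.
\end{equation}
By (T1), it is inherited by extensions of $y$.

\begin{claim}
There is $a_\xi\le^0a$ with $a_\xi\res1=x_\xi$ that satisfies $(*_{\xi,\beta})$ for all $\beta\in S_\xi$.
\end{claim}
\begin{proof}
Let $X_\beta$ consist of the direct extensions of $a\res\beta$ in $\bP_\beta$ that satisfy $(*_{\xi,\nu})$ for all $\nu\in S_\xi\cap\beta$, and let $S:=S_\xi\cup\dom(a)$. Given $x\in X_\beta$ with $\beta\in S$, put $y:=(a\res(\beta+1))+x$. If $\beta\notin S_\xi$, then $y\in X_{\beta+1}$. If $\beta\in S_\xi$, then $\xi>0$, so $d_\beta(y)=d_\beta(a)\le d_\beta(b_0)\le d_{\xi,\beta}$. Also $\mtp_\beta(y)\le\mtp_\beta(a)$. Hence a stretch of $y$ to $d_{\xi,\beta}+1$ belongs to $X_{\beta+1}$, and it restricts to $x$. Now apply Lemma~\ref{thread} to $x_\xi\in X_1$.
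\end{proof}

Player $\pI$ plays $a_\xi$. This is legal by Lemma~\ref{basic}(4), because $x_\xi$ is compatible with $s_\xi\res1$. Whatever $\pII$ answers, we get $b_\xi\le a_\xi$ and $b_\xi\le^0s_\xi$. So $b_\xi\res1$ is a legal answer to $x_\xi$, and $b_\xi$ satisfies $(*_{\xi,\beta})$ for all $\beta\in S_\xi$.

\begin{claim}
Some condition diagonalizes $\langle b_\xi\mid\xi<\chi\rangle$ below $a$.
\end{claim}
\begin{proof}
Let $X_\beta$ be the set of conditions in $\bP_\beta$ that diagonalize $\langle b_\xi\res\beta\mid\xi<\chi\rangle$ below $a\res\beta$. Let $S:=\bigcup_{\xi<\chi}\dom(b_\xi)$, which contains $\dom(a)$ and has size $<\mu$. As $\sigma$ is winning, $X_1$ is nonempty. We check the hypotheses of Lemma~\ref{thread}.

$\br$ Let $x\in X_\beta$ with $\beta\in S$. Apply Definition~\ref{mixing} to $a\res(\beta+1)$, the conditions $b_\xi\res(\beta+1)$, and $p':=x$. Clause~(M1) says that $b_\xi$ satisfies $(*_{\xi,\beta})$ whenever $\beta\in S_\xi$, which we arranged. Clause~(M2) holds because $\mtp_\beta(b_\xi)=0$ for all $\xi$. We obtain $y\in X_{\beta+1}$ with $y\res\beta=x$.

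$\br$ Let $x\in X_\beta$ with $\beta\notin S$. Then $x\le^0a\res\beta=a\res(\beta+1)$. If $t\le^nx$ in $\bP_{\beta+1}$, then $t\res\beta\le b_\xi\res\beta$ for some $\xi$. By \eqref{dagger}, $t\le b_\xi\res\beta=b_\xi\res(\beta+1)$. Thus $x\in X_{\beta+1}$.

$\br$ Let $\lambda\le\delta$ be a limit, and let $x\in\bP_\lambda$ satisfy $x\res\beta\in X_\beta$ for all nonzero $\beta<\lambda$. Then $x\le^0a\res\lambda$. Let $t\le^nx$. For each nonzero $\beta<\lambda$ there is $\xi$ with $t\res\beta\le b_\xi\res\beta$, and in particular $t\res1\le s_\xi\res1$. The conditions $s_\xi\res1$ are pairwise incompatible, so $\xi$ does not depend on $\beta$. Hence $t\le b_\xi\res\lambda$, and $x\in X_\lambda$.

It follows that $X_\delta$ is nonempty.
\end{proof}

Each $b_\xi$ extends the answer of $\pII$ in round $\xi$, so the same condition diagonalizes those answers, and $\pI$ wins.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
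Only Clause~(iv) remains. We argue by induction on $\delta$, the case $\delta=1$ being Building Block~I. Let $\delta>1$. The set $\z\bP_\delta$ is $0$-dense, by hypothesis if $\delta$ is a limit, and by (T5) and the induction hypothesis if $\delta$ is a successor. With Clause~(iii), this gives (P1)--(P6). Lemma~\ref{D} gives property $\mathcal D$. Then Lemma~\ref{cpp}, applied to the projection onto $\bP_1$, gives (P7).

Now work in an extension by $\bP_\delta$. By Lemma~\ref{preserve}, $\kappa$ is a cardinal and $\cf(\mu)\ge\kappa$. This model contains an extension by $\bQ$, so $\kappa$ is singular and every ordinal below $\mu$ has size at most $\kappa$. Since $\cf(\mu)$ is regular, it exceeds $\kappa$, and therefore $\mu=\kappa^+$. Thus $\bP_\delta$ is nice.
\end{proof}

\section{An example}\label{sec4}

We show that the hypothesis of closed fibers cannot be dropped, even when each successor stage is assumed to be nice. Let $\Sigma$ be strictly increasing, and let $\mu=\kappa^+=2^\kappa$.

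For $k<\omega$, let $\bR_k$ consist of the tuples $(f,(C_j,\gamma_j)_{j<k})$ such that $f\in{}^{<\mu}\omega$ and, for each $j<k$:
\begin{itemize}
\item $C_j\s\dom(f)$ contains the supremum of each of its nonempty subsets, and $f$ omits the value $j$ on $C_j$;
\item either $\gamma_j<\mu$ is a successor ordinal, or $(C_j,\gamma_j)=(\emptyset,0)$.
\end{itemize}
A stronger condition end-extends $f$ and each $C_j$, and does not decrease any $\gamma_j$. Let $\bR_k'$ be the set of conditions in which $\dom(f)$ has a maximum that lies in every $C_j$. Since the value $k$ can always be placed on top of $f$, the set $\bR_k'$ is dense and $\mu$-directed-closed.

Let $\bQ_k:=\omega\times\bR_k$, where the first coordinate is the length and increases under extension. Take $\z\bQ_k:=\omega\times\bR_k'$, and let the coloring be the identity. Here $W_n(m,r)=\{(m+n,r)\}$, and any extension $(m+n,r')$ of $(m,r)$ is diagonalized by $(m,r')$. This gives (P7) and property $\mathcal D$. The other clauses are clear, so $\bQ_k$ is nice.

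Deleting the last pair $(C_k,\gamma_k)$ is a color-respecting forking projection from $\bQ_{k+1}$ to $\bQ_k$, where $a+q$ is $q$ followed by the last pair of $a$. Let $\tp(a)$ be the sequence of $\gamma_k$ many zeros. This is a type, and it witnesses weak mixing: we always have $\chi=1$, and we may take $b$ to be $p'$ followed by the last pair of $b_0$.

Form the limit $\bP_\omega$ of the forcings $\bQ_k$ as in Subsection~\ref{define}. All values of $\mtp$ are $0$, so $\z\bP_\omega$ is $0$-dense. However, $\bP_\omega$ adds a function $F:\mu\to\omega$ and, for each $j<\omega$, a club in $\mu$ on which $F$ omits the value $j$. These countably many clubs have empty intersection, so $\bP_\omega$ forces that $\cf(\mu)=\omega$.

\begin{thebibliography}{BGS18}

\bibitem[BGS18]{BGS}
Thomas Baumhauer, Martin Goldstern, and Saharon Shelah.
\newblock The higher Cicho\'n diagram.
\newblock arXiv:1806.08583, 2018.

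\bibitem[BHU19]{BHU}
Omer Ben-Neria, Yair Hayut, and Spencer Unger.
\newblock Stationary reflection and the failure of SCH.
\newblock arXiv:1908.11145, 2019.

\bibitem[EK65]{EK}
Ryszard Engelking and Monika Kar\l owicz.
\newblock Some theorems of set theory and their topological consequences.
\newblock {\em Fund. Math.}, 57:275--285, 1965.

\bibitem[Git10]{Git}
Moti Gitik.
\newblock Prikry-type forcings.
\newblock In {\em Handbook of set theory}, pages 1351--1447. Springer, Dordrecht, 2010.

\bibitem[PRS-I]{I}
Alejandro Poveda, Assaf Rinot, and Dima Sinapova.
\newblock Sigma-Prikry forcing I: The Axioms.
\newblock {\em Canad. J. Math.}, 73(5):1205--1238, 2021.

\bibitem[PRS-II]{II}
Alejandro Poveda, Assaf Rinot, and Dima Sinapova.
\newblock Sigma-Prikry forcing II: Iteration Scheme.
\newblock arXiv:1912.03336. Numbering refers to the version dated January 16, 2022.

\bibitem[PRS-III]{III}
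Alejandro Poveda, Assaf Rinot, and Dima Sinapova.
\newblock Sigma-Prikry forcing III: Down to $\aleph_\omega$.
\newblock arXiv:2209.10501, 2022.

\bibitem[Sha05]{Sha}
Assaf Sharon.
\newblock {\em Weak squares, scales, stationary reflection and the failure of SCH}.
\newblock Ph.D. thesis, Tel Aviv University, 2005.

\end{thebibliography}
\end{document}
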